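\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sph}{\mathbb{S}^{d-1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\normal}{\mathsf{N}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\RS}{\mathrm{RS}}
\def\<{\langle}
\def\>{\rangle}
\def\bb{\boldsymbol{b}}
\def\be{\boldsymbol{e}}
\def\bff{\boldsymbol{f}}
\def\bg{\boldsymbol{g}}
\def\bh{\boldsymbol{h}}
\def\bw{\boldsymbol{w}}
\def\bx{\boldsymbol{x}}
\def\by{\boldsymbol{y}}
\def\bz{\boldsymbol{z}}
\def\bC{\boldsymbol{C}}
\def\bD{\boldsymbol{D}}
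\def\bF{\boldsymbol{F}}
\def\bI{\boldsymbol{I}}
\def\bP{\boldsymbol{P}}
\def\bR{\boldsymbol{R}}
\def\bS{\boldsymbol{S}}
\def\bZ{\boldsymbol{Z}}
\def\bSigma{\boldsymbol{\Sigma}}
\def\bzero{\boldsymbol{0}}

\title{Solving Systems of Random Equations\\ via Orthogonalized Gradient Steps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $n$ independent, rotationally invariant Gaussian equations on the unit sphere of
$\R^d$, with $n/d\to\alpha$. Montanari and Subag proved that a first order method brings the
energy per equation down to an explicit level $u_{\alg}$. Their argument combines state evolution
for approximate message passing with a uniform analysis of the bottom of the Hessian spectrum.

We give a short, self-contained proof of this theorem that needs neither ingredient. It uses a
single deterministic iteration, in which every step is orthogonal to the earlier gradients. Given
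the past, the equations remain Gaussian and isotropic in the unexplored directions, and each
gradient query changes their covariance by a rank-one term. The law of large numbers then yields a
scalar recursion for the energy. Both the replica symmetric formula and the differential equation
that define $u_{\alg}$ are read off from this recursion.
\end{abstract}

\tableofcontents

\section{Introduction}

Given a smooth map $\bF=(F_1,\dots,F_n)^{\sT}$ of $d$ real variables, one can look for approximate
solutions of $\bF(\bx)=\bzero$ on the unit sphere $\Sph$ by minimizing the energy
\begin{align}
H(\bx)=\frac12\|\bF(\bx)\|^2 .
\end{align}
A first order method does so using only $\bF$ and its Jacobian $\bD\bF$ at a sequence of query points.

We work in the Gaussian equations model of Montanari and Subag \cite{MS23}. The $F_i$ are
independent centered Gaussian processes with
\begin{align}
\E\big[F_i(\bx)F_i(\bx')\big]=\xi(\<\bx,\bx'\>),\qquad
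\xi(t)=\sum_{j\ge0}\xi_jt^j,\quad \xi_j\ge 0 .
\end{align}
As in that paper, $\xi(0)>0$ and the series converges at some $t>1$, so that $\bF$ is almost surely
smooth on the closed unit ball. All asymptotic statements refer to $n,d\to\infty$ with
$n/d\to\alpha\in(0,\infty)$.

The main theorem of \cite{MS23} (Theorem 1 there) states that a bounded number of first order
queries suffices to reach $H/n\le u_{\alg}(\alpha,\xi)+\eps$, for an explicit function $u_{\alg}$.
It is proved by joining two algorithms.

The first algorithm is shown to be close to an approximate message passing (AMP) iteration, whose
state evolution is obtained by a chain of reductions to the tensor AMP theorem of \cite{EMS21}.
The second follows a bottom eigenvector of the Hessian of $H$. Its analysis locates the edge of a
free convolution of semicircle and Marchenko--Pastur laws, and proves a deviation bound at speed
$d^2$ for the smallest eigenvalue. This bound is made uniform over the ball by a net and by chaining
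estimates on three derivatives of $\bF$. Finally, the eigenvector computation is simulated by finite
differences of gradients.

\subsection{Summary of contributions}

We prove the same theorem with one algorithm and elementary tools.
\begin{itemize}
\item \emph{An exact conditional law.} Our algorithm never moves along a direction it has explored
before. On the remaining directions, the conditional covariance of $\bF$ keeps the same form at
every step. This follows from one Gaussian regression (Lemma \ref{lem:cond}).
\item \emph{A scalar recursion.} By the law of large numbers, the energy follows an explicit
recursion, with one free parameter $m$ for each step of given length
(Proposition \ref{prop:rec}). Steps need not be small, and $\bF$ is never Taylor expanded.
\item \emph{Two choices of the parameter.} One choice solves the recursion in closed form and gives
the replica symmetric energy (Lemma \ref{lem:RS}). A greedy choice tracks the differential equation
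of \cite{MS23} (Lemma \ref{lem:ODE}). The function that arises there as an inverse Stieltjes
transform arises here from a one-line identity, Eq.~\eqref{eq:key}.
\end{itemize}
From probability theory we use Chebyshev's inequality and two facts about jointly Gaussian
variables: uncorrelated ones are independent, and their almost sure limits are $L^2$ limits and
remain jointly Gaussian. No result of \cite{MS23} or of the other references is used. The algorithm
is deterministic and makes $O(1/\eps)$ queries (Remark \ref{rmk:rate}).

\subsection{Organization of the paper}

Section \ref{sec:related} discusses the origin of the ideas we use. Section \ref{sec:main} states
the theorem and describes the algorithm. The probabilistic half of the proof is in Section
\ref{sec:prob}, and the deterministic half is in Section \ref{sec:det}. Section
\ref{sec:conclusion} lists some questions that the method leaves open.

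\subsection{Definitions and notations}

Norms of vectors are Euclidean, $\bI$ is the $n\times n$ identity, $\preceq$ is the positive
semidefinite order, and $s_+=\max(s,0)$. For random variables, $\to$ denotes convergence in
probability. For random vectors in $\R^n$, we write $\by\simeq\by'$ if $\|\by-\by'\|/\sqrt n\to0$.

\section{Further related work}
\label{sec:related}

\paragraph{Random equations.}
The model, the theorem and the formula for $u_{\alg}$ are due to \cite{MS23}; see \cite{Sub26} for a
survey. The recursion for the radii in the proof of Lemma \ref{lem:RS} is, up to normalization, the
state evolution recursion of \cite{MS23}. A matching lower bound for Lipschitz algorithms is
announced in \cite{MS23} and proved in \cite{MS26} for polynomial $\xi$ and $\alpha\le1$. That paper
refers to \cite{MS23} for achievability, and we know of no other proof of achievability.

\paragraph{Optimization of spin glasses.}
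Walking from the origin to the sphere by orthogonal increments is an idea of Subag \cite{Sub21}, who
took the increments from the Hessian. Incremental AMP \cite{Mon19,EMS21} takes them from gradients,
and \cite{MS23} mentions it as another route to a first order method. Huang and Sellke \cite{HS23}
developed two-stage AMP algorithms for multi-species spherical models, of which
$\<\by,\bF(\bx)\>$ is an example. Our iteration is a relative of these algorithms. Their analysis
rests on a general state evolution theorem, which exact orthogonality allows us to avoid.

\paragraph{Gaussian conditioning.}
Conditioning on the successive queries of an algorithm is the technique of Bolthausen \cite{Bol14}
and of Bayati and Montanari \cite{BM11}. Benning and D\"oring \cite{BD26} apply it directly to
isotropic Gaussian functions, for general algorithms that move in the span of past gradients.
Orthogonalized iterates appear in \cite{Bol14,MW22} and in the first phase of the algorithm of
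\cite{MS23}. For affine $\bF$, Lemma \ref{lem:cond} is close to the bidiagonalization of a Gaussian
matrix \cite{Sil85}. Our contribution is a choice of queries for which the conditioning closes on one
scalar, and the comparison of the resulting recursion with $u_{\alg}$.

\section{Main result}
\label{sec:main}

\subsection{Achievable energy}

We recall the definitions of \cite{MS23}. A \emph{generalized first order method} (GFOM, after
\cite{CMW20}) maintains a list of vectors in $\R^d$ and a list of vectors in $\R^n$. Each iteration
appends one vector to each list. The new vectors may depend arbitrarily on the stored ones, and
affinely on the values of $\bF$ and $\bD\bF$ at the last stored point of $\R^d$. Let $\chi_{\bF}$ be
the cost of evaluating $\bF$, and $\chi_{\bD\bF}$ the cost of multiplying a vector by the Jacobian
or its transpose.

Set
\begin{align}
V(q)=\frac{\xi(q)\xi'(q)}{q},\qquad \rho(q)=\frac{q\,\xi'(q)}{\xi(q)},\qquad
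u_{\RS}(q)=\frac12\Big(\sqrt{\xi(q)}-\sqrt{q\,\xi'(q)/\alpha}\Big)_+^2 .
\end{align}
Let $q_{\RS}$ be the minimizer of $V$, with $q_{\RS}=\infty$ for affine $\xi$. Note that
\begin{align}\label{eq:V}
V(q)=\xi_0\xi_1/q+(\text{a power series with non-negative coefficients}).
\end{align}
Hence, for non-constant $\xi$, either $\xi_1=0$ and $q_{\RS}=0$, or $\xi_1>0$ and $V$ is strictly
convex and strictly decreasing on $(0,q_{\RS})$. Let $q_0$ be the first solution of $\rho(q)=\alpha$,
with $q_0=\infty$ if there is none. Since $\rho(0)=0$, we have $q_0>0$ and $\rho<\alpha$ on $[0,q_0)$.

For $a,b\ge0$, let
\begin{align}
Q(m;\alpha,a,b)=-\frac1m+\frac{\alpha b}{1+bm}-a^2m,\qquad
z_*(\alpha,a,b)=-\sup_{m>0}Q(m;\alpha,a,b).
\end{align}
If $q_{\RS}<1$, let $u:[q_{\RS},1]\to[0,\infty)$ be the $C^1$ solution\footnote{The supremum of $Q$
is at most $\alpha b$ and is $\alpha$-Lipschitz in $b$. As a function of $a^2\ge0$ it is
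non-increasing, convex and lower semicontinuous, hence continuous. It is non-negative at $a=0$. Thus
Peano's theorem gives a non-negative solution, and monotonicity in $u$ gives uniqueness. Our time
variable is that of \cite{MS23} shifted by $q_{\RS}$.} of
\begin{align}\label{eq:ODE}
u'(t)=-\frac1{2\alpha}\,z_*\Big(\alpha,\sqrt{2\alpha\, u(t)\,\xi''(t)},\ \xi'(t)\Big),
\qquad u(q_{\RS})=u_{\RS}(q_{\RS}).
\end{align}
The threshold energy is
\begin{align}
u_{\alg}(\alpha,\xi)=\begin{cases}
u_{\RS}(1)&\text{if } q_{\RS}\ge1,\\
u(1)&\text{if } q_{\RS}<\min(q_0,1),\\
0&\text{if } q_0\le q_{\RS}<1 .
\end{cases}
\end{align}

\begin{theorem}[Montanari and Subag]\label{thm:main}
Fix $\xi$, $\alpha\in(0,\infty)$ and $\eps>0$. There is a GFOM of complexity at most
$C(\chi_{\bF}+\chi_{\bD\bF}+nd)$, with $C=C(\eps,\alpha,\xi)$, whose output $\bx^{\alg}\in\Sph$ satisfies
\begin{align}
\lim_{n,d\to\infty}\mathbb{P}\Big(\frac1nH(\bx^{\alg})\le u_{\alg}(\alpha,\xi)+\eps\Big)=1 .
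\end{align}
\end{theorem}

If $\xi$ is constant, then so is $\bF$, and $H/n\to\xi(0)/2=u_{\alg}$. From now on $\xi$ is not constant.

\subsection{Description of the algorithm}
\label{sec:algo}

A \emph{schedule} of length $K\ge0$ consists of squared radii $0=t_0<t_1<\dots<t_K\le1$ and
parameters $m_0,\dots,m_{K-1}\ge0$, none of which depend on $n$ or $d$. Write
\begin{align*}
A_k=\xi(t_k),\qquad B_k=\xi'(t_k),\qquad \Delta A_k=A_k-A_{k-1},\qquad \Delta B_k=B_k-B_{k-1},
\end{align*}
with $A_{-1}=B_{-1}=0$. Starting from $v_{-1}=0$, define for $0\le k<K$
\begin{align}
\theta_k&=\frac1{1+m_k\Delta B_k},\qquad \beta_k=\frac1{1+m_kB_k},\label{eq:shrink}\\
v_k&=\theta_k^2\,v_{k-1}+\beta_k^2\,\Delta A_k,\label{eq:v}\\
\ell_k&=\alpha m_k^2\big(\theta_k^2\,\Delta B_k\,v_{k-1}+\beta_k^2\,B_k\,\Delta A_k\big).\label{eq:ell}
\end{align}
The schedule is \emph{admissible} if $\ell_k\le t_{k+1}-t_k$ for all $k<K$. We say that it
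\emph{ends at} $t_K$, and that its \emph{value} is $v_{K-1}+\Delta A_K$.

\medskip
\begin{algorithm}[H]
\KwData{The map $\bF$ and an admissible schedule of length $K\le d/2$}
\KwResult{A point $\bx^K$ with $\|\bx^K\|^2=t_K$}
Set $\bx^0=\bzero$, $\by^{-1}=\bzero$, $W_0=\R^d$\;
\For{$k=0,\dots,K-1$}{
$\by^k=\theta_k\,\by^{k-1}+\beta_k\big(\bF(\bx^k)-\by^{k-1}\big)$\;
$\bg^k=\bP_k\,\bD\bF(\bx^k)^{\sT}\by^k$, where $\bP_k$ is the orthogonal projector onto $W_k$\;
Take orthonormal $\be^k,\bff^k\in W_k$ such that $\bg^k=\|\bg^k\|\,\be^k$\;
$\bx^{k+1}=\bx^k-\sqrt{\ell_k}\;\be^k+\sqrt{t_{k+1}-t_k-\ell_k}\;\bff^k$\;
$W_{k+1}=W_k\cap\{\be^k,\bff^k\}^{\perp}$\;
}
\KwRet $\bx^K$\;
\caption{Orthogonalized Gradient Steps}\label{algo}
\end{algorithm}
\medskip

To be specific, $\be^k,\bff^k$ are the first two vectors produced by Gram--Schmidt (discarding zeros)
from $\bg^k$ followed by the projections onto $W_k$ of the first $2k+2$ coordinate vectors. The only
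role of $\bff^k$ is to complete the step to the prescribed length. By induction,
\begin{align*}
\bx^k\perp W_k,\qquad \|\bx^k\|^2=t_k,\qquad \dim W_k=d-2k .
\end{align*}

One pass through the loop amounts to three GFOM iterations. The first appends $\by^k$, which is
affine in $\bF(\bx^k)$, and a copy of $\bx^k$. The second appends $\bg^k$, which is linear in
$\bD\bF(\bx^k)$. The third appends $\bx^{k+1}$, which is a function of $\bg^0,\dots,\bg^k$ and needs
no evaluation. The total cost is $K(\chi_{\bF}+\chi_{\bD\bF})+O(K^3d+Kn)$.

\begin{proposition}\label{prop:rec}
For every admissible schedule, $\|\bF(\bx^K)\|^2/n$ converges in probability to the value of the
schedule.
\end{proposition}

The idea is as follows. The vector $\bF(\bx^k)$ is nearly the sum of a leftover $\by^{k-1}$ and of
fresh noise of variance $\Delta A_k$. Tested against the fresh noise, the Jacobian on $W_k$ has its
full variance $B_k$. Tested against $\by^{k-1}$, it was already observed at $\bx^{k-1}$, and only
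the variance $\Delta B_k$ remains. A ridge-regularized least squares step shrinks the leftover by
$\theta_k$ and the noise by $\beta_k$. It has squared length $\ell_k$ and leaves over $\by^k$.

\section{Analysis of the algorithm}
\label{sec:prob}

\subsection{The conditional law of the equations}

Let $\cF_k$ be the $\sigma$-algebra generated by $\bF(\bx^0),\dots,\bF(\bx^k)$ and
$\bg^0,\dots,\bg^{k-1}$, and let $\cF_{-1}$ be trivial. Starting from the $n\times n$ matrix
$\bS_0=\bzero$, define
\begin{align}
\bSigma_k=B_k\bI-\bS_k,\qquad \sigma_k=\<\by^k,\bSigma_k\by^k\>^{1/2},\qquad
\bb^k=\frac{\bSigma_k\by^k}{\sigma_k},\qquad \bS_{k+1}=\bS_k+\bb^k(\bb^k)^{\sT},
\end{align}
and put $\bar\bg^k=\bg^k/\sigma_k$. When $\sigma_k=0$, we set $\bb^k=\bzero$ and $\bar\bg^k=\bzero$.
Note that $\bx^k,\by^k,W_k,\sigma_k,\bb^k$ and $\bS_{k+1}$ are $\cF_k$-measurable.

If $\bSigma_k\succeq\bzero$, then Cauchy--Schwarz gives $\bb^k(\bb^k)^{\sT}\preceq\bSigma_k$. Therefore
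$\bS_{k+1}\preceq B_k\bI$ and $\bSigma_{k+1}\succeq\bzero$. Moreover $\bSigma_k\by^k=\sigma_k\bb^k$ and
$\<\bb^k,\by^k\>=\sigma_k$, whence $\bS_{k+1}\by^k=(\bS_k+\bSigma_k)\by^k=B_k\by^k$. By induction, the
definitions make sense and
\begin{align}\label{eq:algebra}
\bzero\preceq\bS_k\preceq B_k\bI,\qquad \operatorname{rank}\bS_k\le k,\qquad \|\bb^k\|^2\le B_k,\qquad
\bSigma_k\by^{k-1}=\Delta B_k\,\by^{k-1}.
\end{align}

\begin{lemma}\label{lem:cond}
The following hold for $0\le k<K$, conditionally on $\cF_k$.
\begin{enumerate}
\item[(a)] The process $\bZ_k(\bz)=\bF(\bx^k+\bz)-\bF(\bx^k)$, indexed\footnote{To have a non-random
index set, replace $\bz$ by $\bP_k\bz$.} by $\bz\in W_k$ with $\|\bz\|^2\le1-t_k$, is centered
Gaussian, and
\begin{align}\label{eq:cov}
\E\big[\bZ_k(\bz)\bZ_k(\bz')^{\sT}\,\big|\,\cF_k\big]=\big(\xi(t_k+s)-\xi(t_k)\big)\bI-s\,\bS_k,
\qquad s=\<\bz,\bz'\>.
\end{align}
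\item[(b)] $\bg^k\sim\normal(\bzero,\sigma_k^2\bP_k)$.
\item[(c)] $\bF(\bx^{k+1})=\bF(\bx^k)-\sqrt{\ell_k}\,\|\bar\bg^k\|\,\bb^k+\bh^{k+1}$, where
$\bh^{k+1}\sim\normal\big(\bzero,\ \Delta A_{k+1}\bI-(t_{k+1}-t_k)\bS_{k+1}\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds for $k=0$, because $\bF(\bz)-\bF(\bzero)$ is uncorrelated with $\bF(\bzero)$. We assume
(a) at step $k$, and deduce (b) and (c) at step $k$ and (a) at step $k+1$. We work conditionally on
$\cF_k$.

For $\bz'\in W_k$, the variable $\<\bg^k,\bz'\>$ is the derivative of $\<\by^k,\bZ_k(\tau\bz')\>$ at
$\tau=0$. So $(\bZ_k,\bg^k)$ is jointly Gaussian and centered, and differentiating \eqref{eq:cov} gives
\begin{align*}
\E\big[\bZ_k(\bz)\,\<\bg^k,\bz'\>\,\big|\,\cF_k\big]=s\,\bSigma_k\by^k=s\,\sigma_k\bb^k,\qquad
\E\big[\<\bg^k,\bz\>\<\bg^k,\bz'\>\,\big|\,\cF_k\big]=s\,\sigma_k^2 .
\end{align*}
The second identity is (b). Together they show that the regression residual
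\begin{align*}
\bR(\bz)=\bZ_k(\bz)-\<\bar\bg^k,\bz\>\,\bb^k
\end{align*}
is uncorrelated with $\bg^k$, hence independent of it. Its covariance is \eqref{eq:cov} minus
$s\,\bb^k(\bb^k)^{\sT}$, that is,
\begin{align*}
\bC(s):=\big(\xi(t_k+s)-\xi(t_k)\big)\bI-s\,\bS_{k+1}.
\end{align*}

Now condition on $\bg^k$ as well. This leaves the law of $\bR$ unchanged, and fixes $W_{k+1}$ and the
step $\bw=\bx^{k+1}-\bx^k$. We have $\<\bar\bg^k,\bw\>=-\sqrt{\ell_k}\,\|\bar\bg^k\|$ and
$\|\bw\|^2=t_{k+1}-t_k$. Thus (c) holds with $\bh^{k+1}=\bR(\bw)$.

Vectors $\bz,\bz'\in W_{k+1}$ are orthogonal to both $\bg^k$ and $\bw$. Hence
\begin{align*}
\bZ_{k+1}(\bz)=\bR(\bw+\bz)-\bR(\bw),\qquad \<\bw+\bz,\bw+\bz'\>=\|\bw\|^2+\<\bz,\bz'\> .
\end{align*}
It follows that $\bZ_{k+1}$ is uncorrelated with $\bR(\bw)$, hence independent of it, and has covariance
\begin{align*}
\bC(\|\bw\|^2+s)-\bC(\|\bw\|^2)=\big(\xi(t_{k+1}+s)-\xi(t_{k+1})\big)\bI-s\,\bS_{k+1}.
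\end{align*}
Since $\cF_{k+1}$ is generated by $\cF_k$, $\bg^k$ and $\bR(\bw)$, this is (a) at step $k+1$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:rec}}

Put $\bh^0=\bF(\bzero)\sim\normal(\bzero,\Delta A_0\bI)$. We prove by induction on $0\le k\le K$ that
\begin{align}\label{eq:IH}
\frac1n\|\by^{k-1}\|^2\to v_{k-1},\qquad \bF(\bx^k)\simeq\by^{k-1}+\bh^k .
\end{align}
This is trivial for $k=0$. Suppose it holds for $k$.

Given $\cF_{k-1}$, both $\by^{k-1}$ and $\bS_k$ are fixed, and $\bh^k$ is centered Gaussian by Lemma
\ref{lem:cond}(c). By \eqref{eq:algebra}, the eigenvalues of its covariance lie in $[0,\Delta A_k]$,
and all but at most $k$ of them equal $\Delta A_k$. In particular, the conditional means of
$\<\bh^k,\by^{k-1}\>^2$ and $\|\bS_k\bh^k\|^2$ are at most $\Delta A_k\|\by^{k-1}\|^2$ and
$kB_k^2\Delta A_k$. Chebyshev's inequality gives
\begin{align}\label{eq:LLN}
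\frac1n\|\bh^k\|^2\to\Delta A_k,\qquad \frac1n\<\bh^k,\by^{k-1}\>\to0,\qquad \bSigma_k\bh^k\simeq B_k\bh^k .
\end{align}
For $k=K$, Eqs.~\eqref{eq:IH} and \eqref{eq:LLN} yield the proposition.

For $k<K$, the definition of $\by^k$ and Eqs.~\eqref{eq:algebra}, \eqref{eq:IH}, \eqref{eq:LLN} give
\begin{align*}
\by^k\simeq\theta_k\,\by^{k-1}+\beta_k\,\bh^k,\qquad
\bSigma_k\by^k\simeq\theta_k\Delta B_k\,\by^{k-1}+\beta_kB_k\,\bh^k .
\end{align*}
Comparing with \eqref{eq:v}, \eqref{eq:ell} and \eqref{eq:shrink} respectively, we obtain
\begin{align*}
\frac1n\|\by^k\|^2\to v_k,\qquad \frac1d\,m_k^2\sigma_k^2\to\ell_k,\qquad
\by^k+m_k\bSigma_k\by^k\simeq\by^{k-1}+\bh^k\simeq\bF(\bx^k).
\end{align*}
If $\sigma_k>0$, then $\|\bar\bg^k\|^2$ is conditionally chi-squared with $d-2k$ degrees of freedom,
by Lemma \ref{lem:cond}(b). If $\sigma_k=0$, then $\bb^k=\bzero$. As $\|\bb^k\|$ is bounded,
\begin{align*}
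\sqrt{\ell_k}\,\|\bar\bg^k\|\,\bb^k\simeq\sqrt{\ell_kd}\;\bb^k\simeq m_k\sigma_k\bb^k=m_k\bSigma_k\by^k .
\end{align*}
Lemma \ref{lem:cond}(c) now gives
$\bF(\bx^{k+1})\simeq\bF(\bx^k)-m_k\bSigma_k\by^k+\bh^{k+1}\simeq\by^k+\bh^{k+1}$.
This completes the induction. \qed

\section{Analysis of the recursion: Completing the proof of Theorem \ref{thm:main}}
\label{sec:det}

It remains to find an admissible schedule that ends at $1$ and has value at most $2u_{\alg}+\eps$.
Let $q_*=\min(q_{\RS},q_0,1)$. The first lemma takes us to $q_*$, and the second from $q_*$ to $1$.

\begin{lemma}\label{lem:RS}
For every $\eta>0$, some admissible schedule ends at $q_*$ and has value at most $2u_{\RS}(q_*)+\eta$.
\end{lemma}

\begin{lemma}\label{lem:ODE}
Let $0\le q<1$, and let $\psi:[q,1]\to[0,\infty)$ be a $C^1$ function such that
\begin{align}\label{eq:super}
\psi'(t)\ge-\frac1{\alpha m}+\frac{\xi'(t)}{1+m\,\xi'(t)}-m\,\xi''(t)\,\psi(t)
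\qquad\text{for all } m>0,\ t\in[q,1].
\end{align}
Put $L=\xi'(1)+\max|\psi'|$. Suppose that an admissible schedule ends at $q$ and has value at most
$\psi(q)+\eta$, with $\eta\ge0$. Then, for every $N\ge1$, it can be extended by $N$ steps to an
admissible schedule that ends at $1$ and has value at most $\psi(1)+\eta+(2L+1)/N$.
\end{lemma}

\subsection{Proof of Lemma \ref{lem:RS}}

If $q_*=0$, take the schedule of length zero, whose value is $\xi(0)=2u_{\RS}(0)$.

Otherwise $\xi_1>0$. Fix $q\in(0,q_*)$ and let
\begin{align*}
\phi(t)=\frac{\xi(t)\xi'(t)}{V(q)},\qquad \gamma=\frac1{\sqrt{\alpha V(q)}},\qquad
\text{so that}\quad\gamma\,\xi'(q)=\sqrt{\rho(q)/\alpha}<1 .
\end{align*}
The map $\phi$ is strictly increasing and fixes $q$. Also $\phi(t)>t$ on $[0,q)$, since $\phi(0)>0$ and
$\phi(t)/t=V(t)/V(q)$. So the sequence $t_0=0$, $t_{k+1}=\phi(t_k)$ increases strictly to $q$.

Put $\lambda_k=1-\gamma B_k>0$ and choose $m_k=\gamma/\lambda_k$. Then $\beta_k=\lambda_k$ and
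$\theta_k=\lambda_k/\lambda_{k-1}$. By induction, \eqref{eq:v} and \eqref{eq:ell} become
\begin{align*}
v_k=\lambda_k^2A_k,\qquad
\ell_k=\alpha\gamma^2\big(A_{k-1}\Delta B_k+B_k\Delta A_k\big)
=\frac{A_kB_k-A_{k-1}B_{k-1}}{V(q)}=t_{k+1}-t_k .
\end{align*}
Stop after $J\ge1$ steps and increase the last radius $t_J$ to $q_*$. The schedule stays admissible,
because $\ell_0,\dots,\ell_{J-1}$ do not involve $t_J$. Its value is
\begin{align}\label{eq:RSvalue}
\big(1-\gamma\,\xi'(t_{J-1})\big)^2\xi(t_{J-1})+\xi(q_*)-\xi(t_{J-1}).
\end{align}
As $J\to\infty$, this tends to $2u_{\RS}(q)+\xi(q_*)-\xi(q)$. It suffices to take $q$ close to $q_*$,
and then $J$ large. \qed

\subsection{Proof of Lemma \ref{lem:ODE}}

Let $J$ be the length of the given schedule. Put $K=J+N$, $\delta=(1-q)/N$, and $t_k=q+(k-J)\delta$
for $J\le k\le K$. Write $r_k=v_k-\psi(t_k)$. We take $m_J=0$. Then $\ell_J=0$ and $v_J$ is the value
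of the given schedule, so $r_J\le\eta$. For $J<k<K$, we claim that $m_k$ can be chosen so that
\begin{align}\label{eq:claim}
\ell_k\le\delta\qquad\text{and}\qquad r_k\le\max(r_{k-1},L\delta)+\delta^2 .
\end{align}
Note that $\ell_k$ is a continuous function of $m=m_k$, and vanishes at $m=0$.

\paragraph{Case 1: some $m>0$ gives $\ell_k=\delta$.}
Choose this $m$. Eqs.~\eqref{eq:shrink}--\eqref{eq:ell} imply
$v_k+\ell_k/(\alpha m)=\theta_kv_{k-1}+\beta_k\Delta A_k$. Since $\theta_k=1-m\Delta B_k\,\theta_k$,
this reads
\begin{align}\label{eq:key}
v_k-v_{k-1}=-\frac\delta{\alpha m}+\frac{\Delta A_k}{1+mB_k}-m\,\Delta B_k\cdot\theta_kv_{k-1}.
\end{align}
Let $\bar\psi$ be the maximum of $\psi$ on $[t_{k-1},t_k]$. We integrate \eqref{eq:super} over this
interval with the same $m$, using $\xi'\le B_k$ in the denominator:
\begin{align}
\psi(t_k)-\psi(t_{k-1})\ge-\frac\delta{\alpha m}+\frac{\Delta A_k}{1+mB_k}-m\,\Delta B_k\cdot\bar\psi .
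\end{align}
If $\theta_kv_{k-1}\ge\bar\psi$, subtracting gives $r_k\le r_{k-1}$. If not, then \eqref{eq:v} gives
\begin{align*}
v_k\le\theta_kv_{k-1}+\Delta A_k\le\bar\psi+\xi'(1)\delta\le\psi(t_k)+L\delta .
\end{align*}
Either way \eqref{eq:claim} holds.

\paragraph{Case 2: $\ell_k<\delta$ for all $m$.}
Let $m\to\infty$. Since $B_k>0$, we have $\beta_k\to0$. If $\xi$ is not affine, then $\Delta B_k>0$,
so $v_k\to0\le\psi(t_k)$. If $\xi$ is affine, then $v_k\to v_{k-1}$, while $m\to\infty$ in
\eqref{eq:super} shows that $\psi$ is non-decreasing. Either way \eqref{eq:claim} holds for large $m$.

\medskip
The extended schedule is therefore admissible. Iterating \eqref{eq:claim} and using $N\delta\le1$, we
get $r_{K-1}\le\eta+(L+1)\delta$. The value of the schedule is
\begin{align*}
v_{K-1}+\Delta A_K\le\psi(1)+r_{K-1}+L\delta\le\psi(1)+\eta+(2L+1)\delta ,
\end{align*}
and $\delta\le1/N$. \qed

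\subsection{Proof of Theorem \ref{thm:main}}

Start from the schedule of Lemma \ref{lem:RS}, with $\eta=\eps/2$. There are three possibilities.
\begin{enumerate}
\item $q_*=1$. Then $u_{\alg}=u_{\RS}(1)$, and no extension is needed.
\item $q_*=q_{\RS}<\min(q_0,1)$. By \eqref{eq:ODE}, the derivative of $\psi=2u$ is the supremum over
$m$ of the right-hand side of \eqref{eq:super}. Also $\psi(q_*)=2u_{\RS}(q_*)$ and $\psi(1)=2u_{\alg}$.
\item $q_*=q_0<1$. Then $u_{\RS}(q_*)=0\le u_{\alg}$. Since $0<q_0\le q_{\RS}$,
\begin{align*}
0\ge\frac{q_0V'(q_0)}{V(q_0)}=\rho(q_0)+\frac{q_0\,\xi''(q_0)}{\xi'(q_0)}-1\ge\alpha-1 .
\end{align*}
Hence $\xi'/(1+m\xi')\le1/m\le1/(\alpha m)$, and $\psi\equiv0$ satisfies \eqref{eq:super}.
\end{enumerate}
In the last two cases, apply Lemma \ref{lem:ODE} with $q=q_*$ and $N=\lceil(4L+2)/\eps\rceil$.

In every case we obtain an admissible schedule that ends at $1$, has value at most $2u_{\alg}+\eps$,
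and depends only on $\eps,\alpha,\xi$. By Section \ref{sec:algo}, Algorithm \ref{algo} with this
schedule is a GFOM of the required complexity, and its output $\bx^{\alg}=\bx^K$ lies on $\Sph$. By
Proposition \ref{prop:rec}, $H(\bx^{\alg})/n$ converges in probability to a constant that is at most
$u_{\alg}+\eps/2$. \qed

\begin{remark}[Number of queries]\label{rmk:rate}
One can take $K=O(1/\eps)$ as $\eps\to0$, with a constant depending on $\alpha,\xi$. We already have
$N=O(1/\eps)$, so consider the proof of Lemma \ref{lem:RS} with $q_*>0$. For $0<t<q$,
Eq.~\eqref{eq:V} and $V'(q)\le0$ give
\begin{align*}
V(t)-V(q)\ge V(t)-V(q)-V'(q)(t-q)\ge\xi_0\xi_1\,\frac{(q-t)^2}{t\,q^2}.
\end{align*}
Thus $\phi(t)-t\ge c\,(q-t)^2$ on $[0,q]$, with $c=\xi_0\xi_1/(\xi(1)\xi'(1))$. It follows that
$1/(q-t_k)$ grows by at least $c$ at each step, so $q-t_k\le1/(ck)$. Since $\gamma\le1/\xi_1$ and
$u_{\RS}$ is Lipschitz near $q_*$, the value \eqref{eq:RSvalue} is $2u_{\RS}(q_*)+O(q_*-q+1/J)$.
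Hence $J=O(1/\eps)$ suffices.
\end{remark}

\section{Conclusion and future directions}
\label{sec:conclusion}

Both regimes in the formula for $u_{\alg}$ come from the single recursion
\eqref{eq:shrink}--\eqref{eq:ell}, which in turn comes from a rank-one Gaussian regression. The
argument only examines $\bF$ along the path of one algorithm. It therefore does not recover the
uniform control of the Hessian obtained in \cite{MS23}, which is of independent interest. We mention
two questions.
\begin{enumerate}
\item \emph{Other losses.} Lemma \ref{lem:cond} holds, with the same proof, for any
$\cF_k$-measurable choice of $\by^k$. Entrywise nonlinear choices might give a similar treatment of
losses other than the square.
\item \emph{Universality.} The simulations of \cite{MS23} suggest that $u_{\alg}$ is also achievable
for some non-Gaussian equations. Our regression step is specific to the Gaussian model, and we do not
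know whether an approximate version holds for such equations.
\end{enumerate}

\begin{thebibliography}{CMW20}

\bibitem[BD26]{BD26}
F.~Benning and L.~D\"oring, \emph{Gradient span algorithms make predictable progress in high
dimension}, J. Mach. Learn. Res. \textbf{27} (2026); arXiv:2410.09973.

\bibitem[BM11]{BM11}
M.~Bayati and A.~Montanari, \emph{The dynamics of message passing on dense graphs, with applications
to compressed sensing}, IEEE Trans. Inform. Theory \textbf{57} (2011), 764--785.

\bibitem[Bol14]{Bol14}
E.~Bolthausen, \emph{An iterative construction of solutions of the TAP equations for the
Sherrington--Kirkpatrick model}, Comm. Math. Phys. \textbf{325} (2014), 333--366.

\bibitem[CMW20]{CMW20}
M.~Celentano, A.~Montanari and Y.~Wu, \emph{The estimation error of general first order methods},
Conference on Learning Theory, 2020.

\bibitem[EMS21]{EMS21}
A.~El Alaoui, A.~Montanari and M.~Sellke, \emph{Optimization of mean-field spin glasses},
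Ann. Probab. \textbf{49} (2021), 2922--2960.

\bibitem[HS23]{HS23}
B.~Huang and M.~Sellke, \emph{Optimization algorithms for multi-species spherical spin glasses},
arXiv:2308.09672.

\bibitem[Mon19]{Mon19}
A.~Montanari, \emph{Optimization of the Sherrington--Kirkpatrick Hamiltonian}, IEEE Symposium on
Foundations of Computer Science, 2019.

\bibitem[MS23]{MS23}
A.~Montanari and E.~Subag, \emph{Solving systems of random equations via first and second-order
optimization algorithms}, arXiv:2306.13326.

\bibitem[MS26]{MS26}
A.~Montanari and E.~Subag, \emph{Tight Lipschitz hardness for solving random polynomial equations},
arXiv:2611.28390.

\bibitem[MW22]{MW22}
A.~Montanari and Y.~Wu, \emph{Statistically optimal first order algorithms: A proof via
orthogonalization}, arXiv:2201.05101.

\bibitem[Sil85]{Sil85}
J.~W.~Silverstein, \emph{The smallest eigenvalue of a large dimensional Wishart matrix},
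Ann. Probab. \textbf{13} (1985), 1364--1368.

\bibitem[Sub21]{Sub21}
E.~Subag, \emph{Following the ground states of full-RSB spherical spin glasses},
Comm. Pure Appl. Math. \textbf{74} (2021), 1021--1044.

\bibitem[Sub26]{Sub26}
E.~Subag, \emph{Geometry of spherical spin glasses}, arXiv:2601.15966.

\end{thebibliography}

\end{document}
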